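\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\bF{\mathbf{F}}
\def\bE{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}
\def\cI{\mathcal{I}}
\def\rT{\mathrm{T}}
\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{\bf Quantization errors on integer lattices:\\ a volume comparison approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a linear map $L$ is iterated on $\mZ^n$ with rounding after every step, the rounding errors depend on the initial point in a seemingly random way. I.G.Vladimirov proved that, if the powers of $L$ are nonresonant, these errors are independent and uniformly distributed with respect to spatial frequency. We give a short self-contained proof of this theorem for an arbitrary quantizer. Because the computed trajectory is integer, one application of Poisson summation shows that no set of error sequences can have a frequency greater than its volume. All the admissible error sequences together have unit volume, so the inequality is an equality. The argument needs no measure preserving skew products, no fundamental domains in the space of error sequences and no equidistribution theorem. We also obtain Vladimirov's functional central limit theorem, for any such $L$ similar to an orthogonal matrix, by a coupling which replaces the verification of tightness.
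\end{abstract}

\section{Introduction}

A computer with fixed-point arithmetic cannot follow a trajectory of the linear system $x\mapsto Lx$ exactly. If overflow is ignored, it iterates a map $T=R\circ L$ of the lattice $\mZ^n$, where the quantizer $R$ replaces a real vector with an integer one. The errors committed by $R$ are deterministic, but it is customary to treat them as white noise. Rigorous results in support of this practice go back to V.V.Voevodin \cite{Voevodin}; for nonlinear systems on finely spaced grids, see \cite{DV}.

I.G.Vladimirov \cite{V} measured sets of initial points by their frequencies in large rectangular boxes. His central result \cite[Theorem 9]{V} states that, for an iteratively nonresonant matrix $L$, the errors are independent and uniformly distributed, and that the events they generate are precisely the quasiperiodic sets associated with the positive powers of $L$. For matrices similar to orthogonal ones, it leads to a functional central limit theorem \cite[Theorem 16]{V}. The purpose of this note is to give simpler proofs of both theorems, with no loss of generality.

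The proof in \cite{V} first establishes Weyl's equidistribution theorem for rectangular boxes and transfers it to almost everywhere continuous maps. It then represents the errors by a tower of skew products, each of which has to be periodic, almost everywhere continuous, bijective and measure preserving. The shortest earlier argument known to us is that of P.-A.Guih\'eneuf \cite[Section 9.1]{G1}, for rounding to the nearest node and generic sequences of matrices; see also \cite[Section 2]{G2}. There the vector of errors is identified with the representative of a point, modulo a sheared lattice, in a fundamental domain of that lattice, and Weyl's theorem is applied on the quotient torus.

Both proofs find the law of the errors by constructing an exact model of them on a torus. Our observation is that an inequality suffices. Since $T^k(x)$ is an integer vector, the deviation $L^kx-T^k(x)$ is congruent to $L^kx$ modulo one. This alone bounds the frequency of any event by its volume, and the same bound for the complementary event gives equality. Only the volume of the quantization cell enters this argument, so it also applies to rounding rules which have memory or do not commute with translations.

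The tools are not new. The telescoping identity (\ref{tele}) appears in \cite{V}, and its matrix form is essentially the one in \cite{G1}. The use of Poisson summation to compute densities of quasiperiodic sets is due to Y.Meyer \cite{Meyer}, and one-sided bounds like Lemma~\ref{bound} are known for weak model sets \cite[Section 3]{HR}. Lemma~\ref{walk} is a case of the classical invariance principle for independent summands, which we prove by the familiar device of coupling blocks with Gaussian vectors; see, for example, \cite{Major}.

The note is organized as follows. Section~\ref{freq} defines frequencies and proves the volume bound. Section~\ref{general} deduces the independence and uniform distribution of the errors. These two sections rely only on elementary measure theory and the Fourier series of smooth periodic functions. Section~\ref{neutral} proves the functional central limit theorem, using four textbook facts which are stated there, and ends with the example of planar rotations. The results of \cite{V} on loss of invertibility are not revisited.

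\section{Frequencies on the integer lattice}
\label{freq}

\subsection{Frequency measurable sets}

Let $\cP_\ell$ be the class of boxes in $\mZ^n$, that is, products of $n$ finite intervals of integers, each containing at least $\ell$ points. The position and proportions of a box are otherwise arbitrary.

\begin{definition}
The upper and lower frequencies of a set $A\subset\mZ^n$ are
$$
    \bF^*(A):=\lim_{\ell\to\infty}\,\sup_{P\in\cP_\ell}\frac{\#(A\cap P)}{\#P},
    \qquad
    \bF_*(A):=1-\bF^*(\mZ^n\setminus A).
$$
If they are equal, $A$ is called frequency measurable, and their common value is denoted by $\bF(A)$.
\end{definition}

Clearly, $\bF_*\leqslant\bF^*$. For a map $Y$ on the lattice, $\{Y\in H\}$ stands for $\{x\in\mZ^n: Y(x)\in H\}$. We write $\mes$ for the Lebesgue measure, and $\cI_H$, $\overline H$, $\inter H$ for the indicator function, closure and interior of $H$. A set is Jordan measurable if it is bounded and its boundary has measure zero.

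\subsection{A volume bound}

\begin{definition}
A matrix $\Lambda\in\mR^{m\times n}$ is nonresonant if $\Lambda^{\rT}p\notin\mZ^n$ for every nonzero $p\in\mZ^m$.
\end{definition}

\begin{lemma}
\label{bound}
Suppose $\Lambda\in\mR^{m\times n}$ is nonresonant, and $Y:\mZ^n\to\mR^m$ is any map such that $Y(x)-\Lambda x\in\mZ^m$ for all $x$. Then $\bF^*\{Y\in H\}\leqslant\mes\overline H$ for every bounded set $H\subset\mR^m$.
\end{lemma}

\begin{proof}
Let $f\geqslant\cI_H$ be a smooth compactly supported function, and put $\widehat f(p):=\int f(u)\re^{-2\pi i p^{\rT}u}\rd u$. Then
\begin{equation}
\label{poisson}
    \cI_H(Y(x))
    \leqslant f(Y(x))
    \leqslant\sum_{z\in\mZ^m}f(\Lambda x+z)
    =\sum_{p\in\mZ^m}\widehat f(p)\,\re^{2\pi i p^{\rT}\Lambda x}.
\end{equation}
The equality is the Fourier expansion of a smooth periodic function, and $\sum_p|\widehat f(p)|<\infty$. For $p\neq0$, the vector $\Lambda^{\rT}p$ has a noninteger entry $\omega_p$. By summing a geometric progression along the corresponding coordinate, the mean of $\re^{2\pi i p^{\rT}\Lambda x}$ over any $P\in\cP_\ell$ is at most $1/(\ell|\sin\pi\omega_p|)$ in modulus. Averaging (\ref{poisson}) over $P$ therefore gives
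$$
    \frac{\#(\{Y\in H\}\cap P)}{\#P}
    \leqslant
    \int f(u)\,\rd u+\sum_{p\neq0}|\widehat f(p)|\min\Big(1,\frac{1}{\ell|\sin\pi\omega_p|}\Big).
$$
The last sum does not depend on $P$ and tends to zero as $\ell\to\infty$ by dominated convergence. Finally, $\int f$ can be made arbitrarily close to $\mes\overline H$ by mollifying the indicator of a small neighbourhood of $H$.
\end{proof}

\section{Quantized linear systems: general case}
\label{general}

\subsection{Quantizers, errors and quasiperiodic sets}

\begin{definition}
A quantizer is a map $R:\mR^n\to\mZ^n$ such that $R(u+z)=R(u)+z$ for all $u\in\mR^n$, $z\in\mZ^n$, and the cell $V:=R^{-1}(0)$ is Jordan measurable.
\end{definition}

The integer translates of $V$ partition $\mR^n$, whence
\begin{equation}
\label{unit}
    \mes V=\sum_{z\in\mZ^n}\mes\big(V\cap([0,1)^n+z)\big)
    =\sum_{z\in\mZ^n}\mes\big((V-z)\cap[0,1)^n\big)=1.
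\end{equation}
Fix a nonsingular matrix $L\in\mR^{n\times n}$ and let $T:=R\circ L$ act on $\mZ^n$. The $k$th quantization error is
$$
    E_k(x):=LT^{k-1}(x)-T^k(x)\in V.
$$
We stack the first $N$ errors and the first $N$ powers of $L$ as
$$
    \cE_N:=\begin{bmatrix}E_1\\ \vdots\\ E_N\end{bmatrix}:\mZ^n\to V^N,
    \qquad
    \cL_N^+:=\begin{bmatrix}L\\ \vdots\\ L^N\end{bmatrix}\in\mR^{Nn\times n}.
$$

\begin{definition}
The matrix $L$ is iteratively nonresonant if $\cL_N^+$ is nonresonant for every $N\geqslant 1$. The algebra $\cQ_N^+$ consists of the quasiperiodic sets
$$
    Q(H):=\{x\in\mZ^n:\ \cL_N^+x\in H+\mZ^{Nn}\},
$$
where $H$ ranges over the Jordan measurable subsets of $[0,1)^{Nn}$.
\end{definition}

The nonresonance condition in \cite{V} is phrased for all integer powers of $L$. It is equivalent to ours, since a rational relation among the rows of finitely many powers can be multiplied by a power of $L$.

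\subsection{Independence and uniform distribution of the errors}

\begin{theorem}[{\cite[Theorem 9]{V}}]
\label{main}
Suppose $L$ is iteratively nonresonant, and let $N\geqslant1$. Then:
\begin{itemize}
\item[{\bf (a)}] for every Jordan measurable $G\subset V^N$, the set $\{\cE_N\in G\}$ is frequency measurable and $\bF\{\cE_N\in G\}=\mes G$. In particular, $E_1,\ldots,E_N$ are mutually independent and uniformly distributed over $V$;
\item[{\bf (b)}] the sets $\{\cE_N\in G\}$ in {\rm (a)} are exactly the elements of $\cQ_N^+$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K$ be the block lower triangular matrix with blocks $K_{kj}:=L^{k-j}$ for $1\leqslant j\leqslant k\leqslant N$, so that $\det K=1$. The $k$th block of $K\cE_N(x)$ is the telescoping sum
\begin{equation}
\label{tele}
    \sum_{j=1}^kL^{k-j}E_j(x)=L^kx-T^k(x).
\end{equation}

(a) Since $T^k(x)\in\mZ^n$, Lemma~\ref{bound} applies to $Y=K\cE_N$ and $\Lambda=\cL_N^+$. As $K$ preserves volume, it gives
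\begin{equation}
\label{upper}
    \bF^*\{\cE_N\in G\}\leqslant\mes\overline G
    \qquad\text{for every } G\subset V^N.
\end{equation}
If $G$ is Jordan measurable, then so is $V^N\setminus G$, and (\ref{upper}) with (\ref{unit}) yields
$$
    \mes G\geqslant\bF^*\{\cE_N\in G\}\geqslant\bF_*\{\cE_N\in G\}
    \geqslant1-\mes(V^N\setminus G)=\mes G.
$$
Independence is the case $G=G_1\times\cdots\times G_N$.

(b) For $u\in V^N$, we have $\cE_N(x)=u$ if and only if $z:=\cL_N^+x-Ku$ is an integer vector. Necessity is (\ref{tele}). Conversely, the blocks of $z$ satisfy $Lz_{k-1}=z_k+u_k$, with $z_0:=x$. If they are integer, then $R(Lz_{k-1})=z_k$, so that $z_k=T^k(x)$ and $u_k=E_k(x)$. Hence $\{\cE_N\in G\}=Q(H)$ whenever
$$
    H=[0,1)^{Nn}\cap(KG+\mZ^{Nn})
    \qquad\text{or}\qquad
    G=V^N\cap K^{-1}(H+\mZ^{Nn}).
$$
Only finitely many translates contribute to either formula, so both preserve Jordan measurability.
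\end{proof}

In \cite{V}, the test sets $G$ are also required to be Borel. This does not affect (b), since replacing $G$ with the union of $\inter G$ and the countable set $G\cap\cE_N(\mZ^n)$ leaves the event unchanged.

The proof of (a) does not use the way in which the trajectory is produced. It applies to arbitrary maps $x\mapsto x_k(x)\in\mZ^n$, with $x_0(x)=x$, provided the errors $Lx_{k-1}-x_k$ stay in a fixed Jordan measurable set of unit volume. Rounding with ties to even is an example. On the other hand, nonresonance cannot be dispensed with. If $p\ne0$ is an integer vector and $(\cL_N^+)^{\rT}p\in\mZ^n$, then $p^{\rT}K\cE_N$ is integer valued by (\ref{tele}), and $\cE_N$ is confined to finitely many hyperplanes.

\section{Quantized linear systems: neutral case}
\label{neutral}

\subsection{Normalized deviations}

From now on, $L$ is similar to an orthogonal matrix. Unlike \cite{V}, we do not require $n$ to be even or the spectrum to be simple. Let $\mu$ and $\Psi$ be the mean and the covariance matrix of the uniform distribution over $V$. The matrix $\Psi$ is positive definite because $V$ has positive volume.

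\begin{lemma}
\label{cesaro}
The matrices $\frac1N\sum_{k=1}^NL^{-k}\Psi(L^{-k})^{\rT}$ converge, as $N\to\infty$, to a positive definite matrix $\Phi$ satisfying $L\Phi L^{\rT}=\Phi$.
\end{lemma}

\begin{proof}
Like $L$ itself, the operator $X\mapsto L^{-1}X(L^{-1})^{\rT}$ is diagonalizable over $\mathbb{C}$ with eigenvalues of unit modulus. The averages of its powers therefore converge to a projection onto its fixed points. Since the powers of $L$ are bounded, all the matrices $L^{-k}\Psi(L^{-k})^{\rT}$ dominate one positive multiple of $I_n$, and hence so does $\Phi$.
\end{proof}

Take any $S\in\mR^{n\times n}$ with $SS^{\rT}=\Phi$. Then $J:=S^{-1}LS$ is orthogonal. As in \cite{V}, the trajectories of $T$ are compared with those of the affine map $T_*(x):=Lx-\mu$ by means of
$$
    \xi_k(x):=x-T_*^{-k}(T^k(x))=\sum_{j=1}^kL^{-j}(E_j(x)-\mu),
$$
where the equality follows from (\ref{tele}). Let $C$ be the space of continuous paths $[0,1]\to\mR^n$ starting at zero, with the uniform norm $\|\cdot\|$, and let $\cW$ be the standard Wiener measure on $C$. Denote by $W_N(x)\in C$ the polygonal path with vertices $(k/N,\,S^{-1}\xi_k(x)/\sqrt N)$, $0\leqslant k\leqslant N$. Thus $W_N=w_N\circ\cE_N$ for a continuous affine map $w_N:\mR^{Nn}\to C$. Let $D_N$ be the image under $w_N$ of the uniform distribution over $V^N$.

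\subsection{A functional central limit theorem}

We use the following standard facts \cite{Dudley,Kallenberg}. In the first two, $s_k$ are the partial sums of independent zero-mean square integrable random vectors.
\begin{itemize}
\item[(i)] (Lindeberg) If the summands are uniformly bounded and $\cov(s_k)/k\to I_n$, then $s_k/\sqrt k$ converges in distribution to a standard Gaussian vector.
\item[(ii)] (Doob) $\bE\max_{k\leqslant r}|s_k|^2\leqslant4\bE|s_r|^2$.
\item[(iii)] (Skorokhod) A weakly convergent sequence of distributions on $\mR^n$ can be realized by almost surely convergent random vectors.
\item[(iv)] (Portmanteau) Probability measures on a separable metric space converge weakly if the integrals of all bounded Lipschitz functions converge to those for the limit measure. The measures of any Borel set whose boundary is null for the limit measure then converge as well.
\end{itemize}

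\begin{lemma}
\label{walk}
The measures $D_N$ converge weakly to $\cW$.
\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2,\ldots$ be independent and uniformly distributed over $S^{-1}(V-\mu)$, so that $|\eta_j|\leqslant c$ for a constant $c$, and let $s_k:=\sum_{j=1}^kJ^{-j}\eta_j$. Then $D_N$ is the law of the polygonal path $\sigma_N$ with vertices $(k/N,s_k/\sqrt N)$, and $\cov(s_k)/k\to I_n$ by Lemma~\ref{cesaro}.

By (i) and (iii), there are copies of $s_b/\sqrt b$ which converge almost surely to a standard Gaussian vector as $b\to\infty$. Their second moments also converge to those of the limit, so the convergence holds in mean square. Given $\eps>0$, we can therefore fix $b$ and independent identically distributed pairs $(\alpha_j,\beta_j)$, $j\geqslant0$, such that $\alpha_j$ has the law of $s_b$, the vector $\beta_j$ is centred Gaussian with covariance $bI_n$, and $\bE|\alpha_j-\beta_j|^2\leqslant\eps^2b$. Put
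$$
    X_q:=\sum_{j=0}^{q-1}J^{-jb}\alpha_j,
    \qquad
    Z_q:=\sum_{j=0}^{q-1}J^{-jb}\beta_j.
$$
The sequence $(X_q)$ has the law of $(s_{qb})$. Since $J$ is orthogonal, $(Z_q)$ has the law of a Wiener process at the times $qb$.

For a sequence $y=(y_q)_{q\geqslant0}$, let $\pi_N(y)$ be the restriction to $[0,1]$ of the polygonal path with vertices $(qb/N,y_q/\sqrt N)$. We make three comparisons as $N\to\infty$. Firstly, $\|\sigma_N-\pi_N((s_{qb}))\|\leqslant2cb/\sqrt N\to0$, because the two paths agree at the times $qb/N$ and have slopes at most $c\sqrt N$. Secondly, by (ii),
$$
    \bE\|\pi_N(X)-\pi_N(Z)\|^2\leqslant\frac4N\Big\lceil\frac Nb\Big\rceil\eps^2b\longrightarrow4\eps^2.
$$
Thirdly, $\pi_N(Z)$ has the law of the polygon of mesh $b/N$ inscribed in a Wiener path, and this polygon converges to the path uniformly on $[0,1]$. Hence, for every bounded function $\varphi$ on $C$ with Lipschitz constant one,
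$$
    \limsup_{N\to\infty}\Big|\int\varphi\,\rd D_N-\int\varphi\,\rd\cW\Big|\leqslant2\eps.
$$
As $\eps$ is arbitrary, (iv) completes the proof.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 16]{V}}]
\label{flt}
Suppose $L$ is iteratively nonresonant and similar to an orthogonal matrix. Then, for every Borel set $B\subset C$ with $\cW(\partial B)=0$,
$$
    \lim_{N\to\infty}\bF_*\{W_N\in B\}=\lim_{N\to\infty}\bF^*\{W_N\in B\}=\cW(B).
$$
Moreover, $\{W_N\in B\}$ is frequency measurable, with frequency $D_N(B)$, for any Borel set $B$ such that $D_N(\partial B)=0$.
\end{theorem}

\begin{proof}
The closure of $G:=V^N\cap w_N^{-1}(B)$ lies in $\overline{V^N}\cap w_N^{-1}(\overline B)$, and the latter set has volume $D_N(\overline B)$. Applying (\ref{upper}) to $G$, and likewise to $V^N\setminus G$, we obtain
$$
    D_N(\inter B)\leqslant\bF_*\{W_N\in B\}\leqslant\bF^*\{W_N\in B\}\leqslant D_N(\overline B).
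$$
This proves the last assertion. If $\cW(\partial B)=0$, both outer terms converge to $\cW(B)$ by Lemma~\ref{walk} and (iv).
\end{proof}

The statement in \cite{V} is the case in which $\cW(\partial B)=0$ and also $D_N(\partial B)=0$ for all large $N$.

\subsection{An example: rounded-off planar rotations}

Let $L$ be the rotation of $\mR^2$ by an angle $\theta$, and let $V=[-1/2,1/2)^2$. Under the identification of $\mR^2$ with $\mathbb{C}$, a resonance of $\cL_N^+$ is a nontrivial polynomial equation for $\re^{-i\theta}$ with Gaussian integer coefficients. Thus $L$ is iteratively nonresonant exactly when $\re^{i\theta}$ is transcendental. Here $\mu=0$ and $\Phi=\Psi=I_2/12$. For such angles, the errors are independent and uniform over the square by Theorem~\ref{main}, and the polygonal path with vertices $\big(k/N,\sqrt{12/N}\,(x-L^{-k}T^k(x))\big)$ converges to the planar Wiener process in the sense of Theorem~\ref{flt}.

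\end{document}
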